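\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{The Evaporation Rate of Large Oscillons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Large oscillons radiate, but this process is invisible at every order
of their effective field theory (EFT). We compute it in the monodromy
model $V\propto(1+\varphi^2)^p$ as $\eps^2=1-p\to0$, at any fixed
oscillon amplitude and in one, two, and three dimensions. The emission
rate is $\Gamma\propto\eps^6\,Y^2\exp(-2\sqrt8\,\sigma/\eps)$, with an
explicit coefficient. Both $\sigma$ and the oscillating factor $Y$ are
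read off from the complex points where the leading-order EFT profile
equals $\pm i$. The factor $Y$ produces infinitely many dips in the
rate, and we also compute the fifth-harmonic emission that remains
there. In one dimension the answer reduces to quadratures. The formula
is proved for solutions of the exact field equation, on times longer
than the dynamical time of the EFT.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Many real scalar fields with attractive self-interaction form
oscillons~\cite{discovery}: pulsating lumps that lose energy very
slowly. Record lifetimes occur for the monodromy potential
\begin{equation}\label{V}
  V(\varphi)=\frac{(1+\varphi^2)^p-1}{2p}\;,\qquad p=1-\eps^2\;,
\end{equation}
written in units with field mass equal to one. At $p\approx1$ these
lumps survive for up to $10^{14}$ periods and may contribute to dark
matter~\cite{Olle}.

Levkov, Maslov, Nugaev, and Panin~\cite{EFT} explained such longevity
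with an effective field theory (EFT) for oscillons of large size and
arbitrary amplitude. Their gradient expansion conserves a U(1) charge
at every order. For the same reason it cannot give the decay rate.
They suggested that the rate is exponentially small, supported this by
a numerical fit, and left its derivation open. Levkov and
Maslov~\cite{LM} adapted the EFT to the model~\eqref{V} and posed the
problem again.

Two kinds of results on oscillon radiation are available. The first
concerns small amplitudes. Segur and Kruskal~\cite{SK} found the rate
in one dimension by matched asymptotics, and Fodor et al.~\cite{Fodor}
extended the calculation to two and three dimensions. In one dimension
Lu~\cite{Lu} proved an exponential upper bound on the radiation tail,
and Gomide, Guardia, Seara, and Zeng~\cite{GGSZ} proved the
Segur--Kruskal asymptotics. The prefactor there is a Stokes constant
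with no known closed form.

The second kind applies at finite amplitude but has no error control.
One inserts a single-frequency profile into the nonlinearity and treats
the result as a source of free waves~\cite{Born}. We call this the Born
approximation. Zhang et al.~\cite{Zhang} showed that it can fail by
orders of magnitude and improved it numerically; see also~\cite{CG}.
These works found deep dips in the rate, caused by destructive
interference. Oll\'e, Pujol\`as, and Rompineve~\cite{Olle} estimated
the order of magnitude of the rate in the model~\eqref{V} at
exponentially large amplitudes.

Here we derive the emission rate of monodromy oscillons, with exponent,
prefactor, and error bound, in the regime
\begin{equation}\label{regime}
  \eps\to0\;,\qquad \omega^2=1-\eps^2\kappa^2\;,\qquad
  \kappa>0\ \mbox{fixed and arbitrary}\;,
\end{equation}
where $\omega$ is the frequency. The oscillon then has size
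$\sim\eps^{-1}$ and a finite amplitude that grows without bound with
$\kappa$. This is the domain of the EFT. The small-amplitude expansion
does not apply to it.

The mechanism differs from that of Ref.~\cite{SK}. The radiation is not
controlled by a pole of the profile. It comes from the complex radii
where the field reaches the branch points $\varphi=\pm i$ of the
potential. These singularities are so weak that the EFT stays accurate
up to one radiation wavelength from them. As a result, the Born
approximation is asymptotically exact and no Stokes constant appears.
Singularities of the perturbation play a similar role for the rapidly
forced pendulum of Ref.~\cite{GS}.

Section~\ref{sec:result} introduces the profile and states the result.
In Sec.~\ref{sec:sing} we locate the singularities of the profile
without knowing it explicitly. In Sec.~\ref{sec:corr} we carry the EFT
to exponential accuracy, and in Sec.~\ref{sec:emission} we compute the
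emission. Sections~\ref{sec:compare} and~\ref{sec:disc} compare the
result with earlier formulas and discuss its limits. Linear estimates
are collected in the Appendices.

\section{Monodromy oscillons in the effective theory}
\label{sec:result}

\subsection{Leading-order profile}

We work in $d=1$, $2$, or $3$ spatial dimensions. The field equation is
\begin{equation}\label{field}
  (\partial_t^2-\Delta+1)\varphi=\eps^2f(\varphi)\;,\qquad
  f(\varphi)=\varphi\,\frac{1-(1+\varphi^2)^{-\eps^2}}{\eps^2}\;.
\end{equation}
As $\eps\to0$ the force $f$ tends to $f_0=\varphi\ln(1+\varphi^2)$. For
a field $A\cos\theta$ we introduce
\begin{equation}
  s=\sqrt{1+A^2}\;,\qquad q=\frac{s-1}{s+1}\;,\qquad
  g=2\ln\frac{1+s}{2}+q\;.
\end{equation}
The identity $1+A^2\cos^2\theta=\frac14(1+s)^2(1+q\e^{2i\theta})
(1+q\e^{-2i\theta})$ gives
$f_0(A\cos\theta)=\sum_{n\;\mathrm{odd}}F_n\cos n\theta$ with
\begin{equation}\label{Fn}
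  F_1=Ag\;,\qquad
  F_{2m+1}=(-1)^{m+1}A\left[\frac{q^m}{m}-\frac{q^{m+1}}{m+1}\right].
\end{equation}
The leading-order oscillon~\cite{EFT,LM} is
$\varphi_0=A(\rho)\cos\theta$, where $\theta=\omega t$, $\rho=\eps r$,
and
\begin{equation}\label{profile}
  A''+\frac{d-1}{\rho}\,A'=(\kappa^2-g)\,A\;.
\end{equation}
We take the ground state of this equation. It exists for every
$\kappa>0$, is positive and strictly decreasing, and decays
exponentially; see Appendix~\ref{app:ground}. At its maximum
$g>\kappa^2$, so $A(0)\to\infty$ as $\kappa\to\infty$.

The radiation depends on the behavior of $A$ at complex $\rho=\xi+iy$.

\begin{lemma}\label{lem:profile}
There is $\sigma>0$ such that $A$ and $s$ are even holomorphic
functions in the strip $|y|<\sigma$, with the following properties.

\emph{(a)} In the closed strip $A$ is $C^2$, $s$ is continuous,
$A=O(\e^{-\kappa|\xi|})$, and $|\arg s|$ is bounded away from $\pi$.

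\emph{(b)} The zeros of $s$ in the closed strip are $\pm\rho_*$ and
$\pm\bar\rho_*$, where $\rho_*=\xi_*+i\sigma$ runs over a finite
nonempty set with $\xi_*>0$. At these points
\begin{equation}\label{star}
  A(\rho_*)=-i\;,\qquad \kappa_*\equiv-A'(\rho_*)/A(\rho_*)\ne0\;,
  \qquad -\pi<\arg\kappa_*\le0\;.
\end{equation}

\emph{(c)} In $d=1$ the point $\rho_*$ is unique,
$\sigma=\pi/(2\kappa)$, and $\kappa_*=\sqrt{\kappa^2+2-2\ln2}$. In
$d=2$ and $3$,
\begin{equation}\label{sigma}
  \frac{\pi}{2\kappa+(d-1)/\xi_*}<\sigma<\frac{\pi}{2\kappa}\;.
\end{equation}
\end{lemma}

\subsection{The emission rate}

Using principal branches of the roots, define
\begin{equation}\label{Y}
  Y_n=\sum_{\rho_*}\Re\Big[(i\kappa_*)^{1/2}\,(-i\rho_*)^{(d-1)/2}\,
  \e^{i\xi_*\sqrt{n^2-1}/\eps}\Big]\;,\qquad
  \mathcal N=\int_0^\infty\! A^2\rho^{d-1}d\rho\;.
\end{equation}
Below, all constants may depend on $d$ and $\kappa$ but not on $\eps$.

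\begin{theorem}
For every $\kappa>0$ and all sufficiently small $\eps$ there is a
localized configuration with period $2\pi/\omega$,
\begin{equation}\label{Phi}
  \Phi=A(\eps r)\cos\omega t
  +O\big(\eps^2|\ln\eps|\,\e^{-\kappa\eps r/2}\big)\;,
\end{equation}
with the following property. Let $\varphi$ be the exact solution of
Eq.~\eqref{field} that has the Cauchy data of $\Phi$ at $t=0$. Let $E$
be its total energy and $E_{\rm out}(t)$ its energy outside the sphere
of radius $r_0=14\sigma/(\kappa\eps^2)$. Then, for some constant $T>0$
and all $0\le t\le T\eps^{-2}|\ln\eps|$,
\begin{equation}\label{Eout}
  E_{\rm out}(t)/E=(\Gamma_3+\Gamma_5)\,\big[t+O(\eps^{-2})\big]
  +O(\e^{-12\sigma/\eps})\;,
\end{equation}
where the time-independent rates $\Gamma_3$ and $\Gamma_5$ are
\begin{equation}\label{Gamma}
  \Gamma_n=\frac{32\pi n}{(n^2-1)^2}\;\frac{\eps^6}{\mathcal N}\;
  \Big[Y_n+O(\eps^{1/2}|\ln\eps|)\Big]^2\,
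  \exp\Big(-\frac{2\sigma\sqrt{n^2-1}}{\eps}\Big)\;.
\end{equation}
\end{theorem}

The term $O(\eps^{-2})$ in Eq.~\eqref{Eout} accounts for the time of
flight to $r_0$. It is negligible at the end of the time interval. The
last term is smaller than both exponentials in Eq.~\eqref{Gamma},
because $2\sqrt{24}<12$.

In one dimension Eq.~\eqref{profile} has the first integral
\begin{equation}\label{first}
  A'^2=A^2\,\big[\kappa^2-U(A^2)\big]\;,\qquad
  U(z)=\Big(2+\frac4z\Big)\ln\frac{1+\sqrt{1+z}}{2}
  -\frac{2}{1+\sqrt{1+z}}\;.
\end{equation}
The central amplitude $A_0$ solves $U(A_0^2)=\kappa^2$, and the leading
rate becomes
\begin{equation}\label{1d}
  \Gamma_3\simeq\frac{3\pi\kappa_*\eps^6}{2\mathcal N}\,
  \cos^2\Big(\frac{\sqrt8\,\xi_*}{\eps}+\frac\pi4\Big)\,
  \e^{-\sqrt8\,\pi/(\eps\kappa)}\;,\qquad
  \xi_*=\mathrm{p.v.}\!\int_{-1}^{A_0^2}\!
  \frac{dz}{2z\sqrt{\kappa^2-U(z)}}\;.
\end{equation}

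\section{Singularities of the profile}
\label{sec:sing}

In this Section we prove Lemma~\ref{lem:profile}. The argument rests on
one property of the model: $\Im g<0$ whenever $\Im s<0$.

Call a height $h\le\pi/(2\kappa)$ admissible if $A$ and $s$ continue
holomorphically to $|y|<h$ and
\begin{equation}
  \Im s<0\qquad\mbox{in}\qquad \Pi_h=\{\xi>0,\ 0<y<h\}\;.
\end{equation}
Let $\sigma$ be the supremum of admissible heights. In $\Pi_\sigma$ we
have $A^2\notin[-1,\infty)$, and therefore $-\pi<\arg A<0$. The other
three quadrants follow from evenness and complex conjugation.

\paragraph{Edges of the half-strip.}
On the positive real axis $s>1$ and $s'<0$. On the imaginary axis the
real function $u(y)=A(iy)$ obeys $u''+(d-1)u'/y=(g-\kappa^2)u$. It
increases because $g>\kappa^2$ at the origin, and it stays finite
because $g$ grows logarithmically. By the Cauchy--Riemann equations,
$\Im s/(\xi y)$ is negative on both axes, including the origin.

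At $\xi\ge\xi_0$, with $\xi_0$ large, Volterra iteration about the
decaying solution of the linear equation continues $A$ to
$|y|\le\pi/\kappa$. It gives $A\propto\rho^{(1-d)/2}\e^{-\kappa\rho}
[1+a_1/\rho+O(\rho^{-2})]$ with real $a_1$. Hence
\begin{equation}\label{tail}
  \arg A=-\kappa y-\tfrac12(d-1)\arg\rho+O(y/\xi^2)\;.
\end{equation}
In this region $\Im s$ stays negative until $\arg A$ reaches $-\pi/2$.
Thus $\sigma>0$, and $\sigma<\pi/(2\kappa)$ if $d>1$.

\paragraph{A monotonic flux.}
We use the Green transform of complex oscillation theory~\cite{Hille}.
The function $w=\rho^{(d-1)/2}A$ satisfies
\begin{equation}
  w''=Qw\;,\qquad Q=\kappa^2-g-\frac{(d-1)(3-d)}{4\rho^2}\;.
\end{equation}
For $1\le d\le3$ we have $\Im Q>0$ in $\Pi_\sigma$. So on every
horizontal line
\begin{equation}\label{flux}
  J\equiv-\Im(\bar w w')=\int_\xi^\infty|w|^2\,\Im Q\;d\xi'>0\;,\qquad
  \partial_\xi\arg w=-J/|w|^2\;.
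\end{equation}
Therefore $\arg w$ decreases from $(d-1)\pi/4$ at $\xi=0$ to
$-\kappa y$ at infinity, and
\begin{equation}\label{arg}
  \arg A>-\kappa y-\tfrac12(d-1)\arg\rho\;.
\end{equation}

\paragraph{Reaching the line $y=\sigma$.}
Suppose that $\sigma<\pi/(2\kappa)$. For large $\xi_0$,
Eqs.~\eqref{tail} and~\eqref{flux} give $J\ge J_0>0$ in the rectangle
$0\le\xi\le\xi_0$, $\sigma/2\le y<\sigma$. Since $\arg w$ changes by
less than $\pi$, we get $\int_0^{\xi_0}|w|^{-2}d\xi\le\pi/J_0$. The
relation $1/(1+s)=(s-1)/A^2$ implies
\[
  |w''|\le C\,\big[\,|w|^{-1}+|w|\ln(2+|w|)\,\big]\;.
\]
Gronwall's inequality for $\ln(2+|w|+|w'|)$, started at $\xi_0$, now
bounds $w$ and $w'$ in the rectangle. Then $|w|\ge J_0/|w'|$ is bounded
from below, and $w''$ is bounded. So $A$, $A'$, $s$, and hence $A''$
extend continuously to $y=\sigma$.

On this line $A\ne0$, and Eq.~\eqref{arg} gives $\arg A>-\pi$. Hence
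$s\ne1$ and $s\notin(-\infty,-1]$. On the other hand, $s$ is real at
some point of the line with $\xi>0$. Otherwise Eq.~\eqref{profile}
would be regular on the whole line and a larger height would be
admissible. Let $\rho_*$ be any such point.

\paragraph{Two and three dimensions.}
Assume $s(\rho_*)\ne0$. Then $s$ is holomorphic near $\rho_*$ and maps
the half-disc below this point into the lower half-plane. This requires
$s'>0$ and $\Im s''\le0$ at $\rho_*$. But Eq.~\eqref{profile} reads
\[
  s''=\frac{s'^2}{s(s^2-1)}+\frac{(s^2-1)(\kappa^2-g)}{s}
  -\frac{d-1}{\rho}\,s'\;,
\]
and only the last term is complex at $\rho_*$. It gives
$\Im s''=(d-1)s'\sigma/|\rho_*|^2>0$, a contradiction. Thus
$s(\rho_*)=0$ and $A(\rho_*)=-i$. With $x=\rho-\rho_*$,
\begin{equation}\label{local}
  s^2=2\kappa_*x-\big[\kappa_*^2+\kappa^2+1+2\ln2
  +(d-1)\kappa_*/\rho_*\big]\,x^2+o(x^2)\;.
\end{equation}
Inside $\Pi_\sigma$ the function $s^2$ is never positive. This rules
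out $\kappa_*=0$ and $\Im\kappa_*>0$. If $\kappa_*$ were negative, we
would have $\Re s<0$ and $\Im s\le0$ at small real $x<0$, and so
$\Im s^2\ge0$. Equation~\eqref{local} gives the opposite sign. This
proves Eq.~\eqref{star} and shows that the points $\rho_*$ are
isolated. Near them $\arg s=\frac12(\arg\kappa_*+\arg x)+o(1)$ stays
away from $-\pi$. Finally, Eq.~\eqref{arg} at $\rho_*$ gives the lower
bound in Eq.~\eqref{sigma}.

\paragraph{One dimension.}
Now $w=A$. If $\sigma<\pi/(2\kappa)$, Eq.~\eqref{flux} gives
$-\pi/2<\arg A<0$ at $y=\sigma$, $\xi>0$, and $s$ cannot be real there.
Hence $\sigma=\pi/(2\kappa)$. By Eq.~\eqref{arg}, $\Re s>0$ in the
strip. So $|g|\le C\ln(2+|A|)$, and Gronwall's inequality again extends
$A$ to the boundary.

By Eq.~\eqref{first}, the tail of $A$ is an odd series in
$\e^{-\kappa\rho}$ with real coefficients. Thus
$A(\xi+i\sigma)=-iu(\xi)$ with $u>0$ at large $\xi$. As long as
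$u\le1$, we have $u''=(\kappa^2-g)u$ with $g\le0$. So $u$ grows to the
left and reaches $1$ at some $\xi_*$. This point is positive because
$A(i\sigma)$ is real. There
$\kappa_*^2=\kappa^2-U(-1)=\kappa^2+2-2\ln2$ and $\kappa_*>0$. Just to
the left of $\xi_*$ we have $\Im s<0$. Hence $J>0$ and $\arg A>-\pi/2$
for all $0\le\xi<\xi_*$, and $s$ has no other zeros.
Lemma~\ref{lem:profile} is proved.

\section{Corrections to exponential accuracy}
\label{sec:corr}

We look for a function $\Phi(\theta,r)$ that is even in both arguments
and changes sign under $\theta\to\theta+\pi$. On such functions the
wave operator is $M-\Delta$ with $M=\omega^2\partial_\theta^2+1$. The
harmonics $n=3,5,\dots$ resonate with free waves of momenta
$k_n=\sqrt{n^2\omega^2-1}$. To keep $\Phi$ localized, we cancel the
resonances with external sources. Their strengths will determine the
radiation.

Let $B_k(r)$ be the average of $\e^{i\boldsymbol{kx}}$ over directions.
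The Fourier transform of a radial function is
$\hat R(k)=\int d^d\boldsymbol x\,B_kR$. We choose sources of the shape
\begin{equation}\label{G}
  G_n(r)=Z_n^{-1}B_{k_n}(r)\,\e^{-\eps^2r^2}\;,\qquad
  \hat G_n(k_n)=1\;,
\end{equation}
so that $Z_n$ is of order $\eps^{-1}$. From now on $F_n$ stands for
$F_n(A(\eps r))$.

\begin{proposition}
For small $\eps$ there are a real function $\Phi$ of the
form~\eqref{Phi} and real numbers $c_3$, $c_5$ such that
\begin{align}
  \eps^2f(\Phi)-(M-\Delta)\Phi&=\sum_{n=3,5}c_nG_n\cos n\theta
  +O\big(\e^{-6.9\,\sigma/\eps}\,\e^{-\kappa\eps r/2}\big)\;,
  \label{forced}\\
  c_n&=\eps^2\hat F_n(k_n)
  +O\big(\eps^{(7-d)/2}|\ln\eps|\,\e^{-k_n\sigma/\eps}\big)\;.
  \label{cn}
\end{align}
\end{proposition}

The proof combines two known devices. The solvability conditions at
$k=k_n$ are treated in the spirit of Beale~\cite{Beale}. The high
harmonics are removed in $O(\eps^{-1})$ steps on shrinking complex
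domains, as in Neishtadt's averaging~\cite{Neishtadt}. We also need to
deform the time contour.

\subsection{Complex time contours}
\label{sec:contours}

In $d>1$ the real part of $s$ can vanish inside the strip. There
$f(A\cos\theta)$ is singular at real $\theta$, although all $F_n$ are
regular. We avoid these singularities by using the contours
\begin{equation}
  \mathcal C_\beta:\qquad\tan\theta=\e^{i\beta}\tan\tau\;,\qquad
  \tau\in\mathbb R\;,\quad|\beta|<\pi/2\;.
\end{equation}
They pass through all multiples of $\pi/2$ and are invariant under
$\theta\to-\theta$ and $\theta\to\theta+\pi$.

Near a zero of $s$, its argument varies within the strip by
$\pi/2+o(1)$. Lemma~\ref{lem:profile} therefore provides small
$\gamma>0$ and $0<\delta\le\sigma/4$ with three properties. First,
$|\arg s|\le\pi-3\gamma$. Second, $\arg s$ varies by at most
$\pi-3\gamma$ on every disc of radius at most $\delta$ in the strip.
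Third, $|\arg s|<\pi/2-\gamma$ at $|y|\le\delta$.

Let $\ell$ be a constant, to be fixed below. For
$0\le j\le j_{\max}=\lfloor\delta/(\eps\ell)\rfloor$ define $D_j$ as
the set of $(\theta,r)$ such that
$|\Im r|\le b_j\equiv\sigma/\eps-1-j\ell$ and
$\theta\in\mathcal C_\beta$, where
\begin{equation}\label{beta}
  |\beta|\le\frac\pi2-\gamma\;,\qquad
  |\beta-\arg s(\eps r')|\le\frac\pi2-\gamma\quad
  \mbox{for all}\quad|r'-r|\le j\ell\;.
\end{equation}
By the first two properties, the allowed $\beta$ fill an interval of
length at least $\gamma$. By the third, $D_j$ contains all real
$(\theta,r)$. If $(\theta,r)\in D_{j+1}$ and $|r'-r|\le\ell$, then
$(\theta,r')\in D_j$.

We consider functions holomorphic near $D_j$, with the symmetries of
$\Phi$ and the norm
\[
  |R|_j=\sup_{D_j}\;\e^{\kappa\eps|\Re r|/2}\,|R|\;.
\]
Their harmonics are $R_n=\frac2\pi\int_0^\pi R\cos n\theta\,d\theta$,
integrated along any allowed contour. By Cauchy's theorem they do not
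depend on $\beta$. Given an odd $n_0\ge5$, we call
$R_>=R-\sum_{n\le n_0}R_n\cos n\theta$ the high-frequency part.

On $\mathcal C_\beta$ we have
\[
  1+\varphi_0^2=\frac{s^2\e^{-2i\beta}+\tan^2\tau}
  {\e^{-2i\beta}+\tan^2\tau}\;.
\]
By Eq.~\eqref{beta}, the numerator and denominator have arguments in
$[-\pi+2\gamma,\pi-2\gamma]$. The difference of their principal
logarithms continues $\ln(1+\varphi_0^2)$ to $D_0$. Moreover,
$|d\theta|$ is comparable to $d\tau$, and $|1+\varphi_0^2|$ is
comparable to
\begin{equation}\label{W}
  W=|s|^2\cos^2\tau+\sin^2\tau\;,\qquad W\ge\eps/C\;,\qquad
  \int_0^\pi\frac{d\tau}{W}=\frac{\pi}{|s|}\;.
\end{equation}
The lower bound holds because $\rho$ stays at distance $\eps$ from the
simple zeros of $s^2$. For $|\varphi-\varphi_0|\le\eps^{3/2}$ the
quantity $|1+\varphi^2|$ is still comparable to $W$. Then $f$ is
holomorphic, $|f''|\le C/W^2$, and
\begin{equation}\label{fprime}
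  |f'(\varphi)|\le C/W\;,\qquad
  |f'(\varphi)-f_0'(\varphi_0)|\le C\eps^{1/2}/W\;.
\end{equation}

\subsection{Three linear problems}

Let $L=-\Delta_\rho+\kappa^2-dF_1/dA$ be the linearization of
Eq.~\eqref{profile}. Set $a=\delta/(7\sigma)\le1/28$ and $\ell=Na$ with
integer $N$.

\begin{lemma}\label{lem:linear}
There are $n_0$ and $C$, independent of $N$ and $j$, such that the
following holds for small $\eps$ and $j<j_{\max}$.

\emph{(i)} The equation $\eps^2Lu_1=R_1$ has a solution with
$|u_1|_j\le C\eps^{-2}|sR_1|_j$.

\emph{(ii)} For $3\le n\le n_0$ the equation
$-(\Delta+k_n^2)u_n=R_n-\hat R_n(k_n)G_n$ has a solution with
$|u_n|_j\le C\eps^{-1}|sR_n|_j$. In addition,
\begin{equation}\label{Rhat}
  |\hat R_n(k_n)|\le C\eps^{-(d+1)/2}\,\e^{-k_nb_j}\,|sR_n|_j\;.
\end{equation}

\emph{(iii)} The function $u_>=\sum_{m=0}^{N-1}M^{-m-1}\Delta^mR_>$
satisfies $(M-\Delta)u_>=R_>-M^{-N}\Delta^NR_>$, and
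\[
  |u_>|_{j+1}\le C|R_>|_j\;,\qquad
  |M^{-N}\Delta^NR_>|_{j+1}\le C\e^{-2N}|R_>|_j\;.
\]
\end{lemma}

The proof is in Appendix~\ref{app:linear}. All three operations
preserve reality at real $\theta$ and $r$.

\subsection{Iterations}

Given an approximation $\Phi$ and numbers $c_n$, define the residual
and its norm by
\begin{align}
  R&=\eps^2f(\Phi)-(M-\Delta)\Phi-\sum_{n=3}^{n_0}c_nG_n\cos n\theta\;,\\
  \|R\|_j&=\alpha\eps^{-2}|sR_1|_j
  +\eps^{-1}\sum_{n=3}^{n_0}|sR_n|_j+|R_>|_j\;,
\end{align}
where $\alpha$ is a small constant. We start from $c_n=0$ and
\[
  \Phi^{(0)}=A\cos\theta
  -\eps^2\sum_{n=3}^{n_0}k_n^{-2}F_n\cos n\theta\;.
\]
Using Eq.~\eqref{profile}, we find
$R^{(0)}_>=\eps^2[f(\Phi^{(0)})]_>$ and
\begin{equation}\label{R0}
  R^{(0)}_n=\eps^2\big[f(\Phi^{(0)})-f_0(\varphi_0)\big]_n
  -\eps^2k_n^{-2}\Delta F_n\;,
\end{equation}
where the last term is absent for $n=1$. Note that
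$|f-f_0|\le C\eps^2|\varphi|(1+\ln^2W)$. By Eqs.~\eqref{W}
and~\eqref{fprime}, the first term in Eq.~\eqref{R0} is then
$O(\eps^4/|s|)$. The second is $O(\eps^4/|s|^3)=O(\eps^3/|s|)$. All
terms decay at least like $A$. Hence
$\|R^{(0)}\|_0\le C\eps^2|\ln\eps|$.

At step $j$ we apply Lemma~\ref{lem:linear} to $R=R^{(j)}$. We add
$u=\sum_{n\le n_0}u_n\cos n\theta+u_>$ to $\Phi$ and add
$\hat R_n(k_n)$ to $c_n$. The correction obeys
\begin{equation}\label{u}
  |u|_{j+1}\le C\alpha^{-1}\|R\|_j\;,\qquad
  |u-u_1\cos\theta|_{j+1}\le C\|R\|_j\;,
\end{equation}
and the new residual is
\begin{equation}\label{Rnew}
  R^{(j+1)}=\eps^2\big[f(\Phi+u)-f(\Phi)\big]
  -\eps^2\frac{dF_1}{dA}\,u_1\cos\theta+M^{-N}\Delta^NR_>\;.
\end{equation}
Its second term cancels the first harmonic of
$\eps^2f_0'(\varphi_0)\,u_1\cos\theta$. As long as the approximations
stay within $\eps^{3/2}$ of $\varphi_0$, Eqs.~\eqref{W}
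and~\eqref{fprime} give
\begin{align}
  |sR_1^{(j+1)}|_{j+1}&\le C\eps^2\big(|u-u_1\cos\theta|_{j+1}
  +\eps^{1/2}|u_1|_{j+1}\big)\;,\notag\\
  |sR_n^{(j+1)}|_{j+1}&\le C\eps^2|u|_{j+1}\;,\qquad 3\le n\le n_0\;,
  \label{Rn}\\
  |R_>^{(j+1)}|_{j+1}&\le C\eps|u|_{j+1}+C\e^{-2N}|R_>|_j\;.\notag
\end{align}
Therefore
\[
  \|R^{(j+1)}\|_{j+1}\le
  C\big(\alpha+\eps^{1/2}+\eps/\alpha+\e^{-2N}\big)\,\|R^{(j)}\|_j\;.
\]
We take $N$ large, then $\alpha$ small, and then $\eps$ small, so that
the coefficient is below $\e^{-N}=\e^{-\ell/a}$. This yields
\begin{equation}\label{decay}
  \|R^{(j)}\|_j\le C\eps^2|\ln\eps|\,\e^{-j\ell/a}\;.
\end{equation}
The corrections add up to $O(\eps^2|\ln\eps|)\ll\eps^{3/2}$. This closes
the induction and proves Eq.~\eqref{Phi}. After $j_{\max}$ steps the
residual is $O(\e^{-\delta/(a\eps)})=O(\e^{-7\sigma/\eps})$.

It remains to sum $c_n=\sum_j\hat R_n^{(j)}(k_n)$. The last term of
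Eq.~\eqref{R0} contributes exactly $\eps^2\hat F_n(k_n)$. By
Eqs.~\eqref{Rhat}, \eqref{u}, \eqref{Rn}, and~\eqref{decay}, all other
contributions are bounded by
\[
  C\eps^{(7-d)/2}|\ln\eps|\sum_j\e^{-j\ell/a}\,\e^{-k_nb_j}\;.
\]
Since $1/a\ge28>k_7$, the sum is $O(\e^{-k_n\sigma/\eps})$ for $n\le7$
and $O(\e^{-k_7\sigma/\eps})$ for larger $n$. This proves
Eq.~\eqref{cn}. As $k_7\to\sqrt{48}>6.9$, the sources with $n\ge7$ fit
into the remainder of Eq.~\eqref{forced}. The Proposition is proved.

\section{Emission}
\label{sec:emission}

\subsection{Strength of the sources}

Write $B_k=(H^++H^-)/2$, where $H^+=\e^{ikr}$, $H_0^{(1)}(kr)$, and
$\e^{ikr}/(ikr)$ in $d=1$, $2$, and $3$. Let $S_{d-1}$ be the area of
the unit sphere. For an even function $R$ that is holomorphic and
decaying in a strip $|\Im r|\le b$, with $b\ge1$,
\begin{equation}\label{Hankel}
  \hat R(k)=\frac{S_{d-1}}{2}\int\limits_{\Im r=b}\!\!r^{d-1}H^+R\,dr
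  =\int\limits_{\Im r=b}\!\Big(\frac{2\pi r}{ik}\Big)^{\frac{d-1}{2}}
  \e^{ikr}\,\big[1+O(r^{-1})\big]\,R\,dr\;.
\end{equation}
The first equality holds at $b=+0$ by the reflection property of $H^+$,
and then at any $b$ by Cauchy's theorem. The $O(r^{-1})$ term occurs
only in $d=2$ and may be differentiated.

For $R=F_n$ we can take $b=\sigma/\eps$. Equation~\eqref{Fn} shows that
$F_n$ is holomorphic in $s$ near $s=0$, with $dF_n/ds=4A=-4i$ for every
$n$. So its leading singular part at $\rho_*$ is
$-4i\sqrt{2\kappa_*}\,(\xi-\xi_*-i0)^{1/2}$. We subtract the leading
singular parts from the integrand, using smooth cutoffs. The remainder
has two integrable derivatives in $\xi$ and contributes $O(\eps^2)$ to
the $\xi$ integral. Up to $O(\eps^\infty)$, each singular part gives
the standard transform
\[
  \int dx\,(x-i0)^{1/2}\,\e^{ikx/\eps}
  =-\sqrt\pi\,\e^{-i\pi/4}(\eps/k)^{3/2}\;.
\]
The points $\rho_*$ and $-\bar\rho_*$ give complex conjugate
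contributions. Using $k_n=\sqrt{n^2-1}+O(\eps^2)$ and Eq.~\eqref{cn},
we obtain
\begin{equation}\label{cfinal}
  c_n=\frac{8\sqrt{2\pi}\;\eps^{5/2}}{k_n^{3/2}}
  \Big(\frac{2\pi}{\eps k_n}\Big)^{\frac{d-1}{2}}\e^{-k_n\sigma/\eps}
  \,\Big[Y_n+O(\eps^{1/2}|\ln\eps|)\Big]\;.
\end{equation}

\subsection{Exact evolution}

The true field has no external sources. Removing them creates a wave.
In the linear approximation this wave $\chi_0$ solves
\begin{equation}\label{chi0}
  (\partial_t^2-\Delta+1)\chi_0=\sum_{n=3,5}c_nG_n\cos n\omega t
\end{equation}
with zero initial data. Let $c^2=c_3^2+c_5^2$ and
$\|\chi\|^2=\frac12\int d^d\boldsymbol x\,
[(\partial_t\chi)^2+(\nabla\chi)^2+\chi^2]$. We show in
Appendix~\ref{app:free} that for $t\le\eps^{-3}$
\begin{gather}
  \|\chi_0\|^2=(P_3+P_5)\,t+O(c^2|\ln\eps|/\eps)\;,\qquad
  P_n=\frac{\pi S_{d-1}\,n\omega\,k_n^{d-2}}{4(2\pi)^d}\;c_n^2\;,
  \label{P}\\
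  |\chi_0|+|\partial_t\chi_0|+|\partial_r\chi_0|
  \le Cc\,(1+r)^{(1-d)/2}\qquad\mbox{at}\quad r\le r_0\;.
  \label{pointwise}
\end{gather}

Since $V''$ is bounded, Eq.~\eqref{field} is globally well posed at
finite energy. Write its solution as $\varphi=\Phi+\chi$ with
$\chi=\chi_0+\chi_1$. For real fields $|f'(\varphi)|\le3\varphi^2$. The
Sobolev inequality in $d\le3$ then gives
\[
  \|f(\Phi+\chi)-f(\Phi)\|_{L^2}\le
  C\big(\|\Phi^2\chi_0\|_{L^2}+\|\chi_1\|+\|\chi\|^3\big)\;.
\]
By Eqs.~\eqref{Phi}, \eqref{P}, and~\eqref{pointwise},
$\|\Phi^2\chi_0\|_{L^2}\le Cc\,\eps^{-1/2}$. Also $\|\chi_0\|^3\ll c$,
because $c$ is exponentially small. The function $\chi_1$ is driven by
$\eps^2[f(\Phi+\chi)-f(\Phi)]$ and by the remainder in
Eq.~\eqref{forced}. While $\|\chi_1\|\le1$, the energy inequality and
Gronwall's lemma yield
\begin{equation}\label{gronwall}
  \|\chi_1(t)\|\le C\,\e^{C\eps^2t}\,
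  \big(c\,\eps^{-1/2}+\e^{-6.5\,\sigma/\eps}\big)\;.
\end{equation}
We choose $T$ so that $\e^{C\eps^2t}\le\eps^{-1/4}$ on the time
interval of the Theorem. Then $\|\chi_1\|$ stays small throughout.

At $r>r_0$ the function $\Phi$ is suppressed by $\e^{-7\sigma/\eps}$.
So are its first derivatives, by Cauchy's estimate in $r$ and
Eq.~\eqref{forced}. By Eq.~\eqref{pointwise}, the energy of $\chi_0$
inside $r_0$ is $O(c^2\eps^{-2})$. The terms in $E_{\rm out}$ that
involve $\chi_1$, $\Phi$, or $V-\varphi^2/2$ are
$o(c^2\eps^{-2})+O(\e^{-12\sigma/\eps})$. Thus
\[
  E_{\rm out}(t)=(P_3+P_5)\,\big[t+O(\eps^{-2})\big]
  +O(\e^{-12\sigma/\eps})\;.
\]
The total energy is
$E=\frac12S_{d-1}\eps^{-d}\mathcal N\,[1+O(\eps)]$. Setting
$\Gamma_n=P_n/E$ and inserting Eq.~\eqref{cfinal}, we arrive at
Eq.~\eqref{Gamma}. This completes the proof of the Theorem.

The bound~\eqref{gronwall} is unchanged if
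$\|\chi_1(0)\|=O(c\,\eps^{-1/2})$. So the result also holds for all
Cauchy data this close to those of $\Phi$, including non-spherical
ones.

\subsection{Dips}
\label{sec:dips}

As a function of $1/\eps$, $Y_3$ is a finite trigonometric sum with
distinct nonzero frequencies and nonzero coefficients. It has zero mean
and positive mean square. Hence, for some constant $Y_0>0$, it rises
above $Y_0$ and falls below $-Y_0$ at arbitrarily small $\eps$. Two
conclusions follow.

First, the exponent and the power $\eps^6$ in Eq.~\eqref{Gamma} are
sharp. Second, $c_3$ changes sign infinitely many times. At fixed
$j_{\max}$ this number results from finitely many operations on the
real axis, each continuous in $\eps$. When $j_{\max}$ changes, $c_3$
jumps by $O(\e^{-7\sigma/\eps})$. So there is a sequence $\eps_m\to0$
along which $\Gamma_3$ disappears into the remainder of
Eq.~\eqref{Eout}. At these dips only $\Gamma_5$ is left.

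In one dimension the dips and the rates in them are explicit:
\begin{align}
  \frac{\sqrt8\,\xi_*}{\eps_m}&=\pi\Big(m+\frac14\Big)+o(1)\;,\\
  \Gamma_5&=\frac{5\pi\kappa_*\eps_m^6}{18\,\mathcal N}
  \Big\{\cos\Big[\sqrt3\,\pi\Big(m+\frac14\Big)+\frac\pi4\Big]
  +o(1)\Big\}^2\,\e^{-\sqrt{24}\,\pi/(\eps_m\kappa)}\;.
\end{align}
Since $\sqrt3$ is irrational, the phase of the cosine is
equidistributed. A typical dip of the third harmonic is therefore not a
dip of the fifth.

\section{Comparison with small-amplitude expansion and the EFT estimate}
\label{sec:compare}

In $d=1$ the exponential in Eq.~\eqref{1d} equals
$\exp(-\sqrt8\,\pi/\sqrt{1-\omega^2})$. This is the small-amplitude
exponent for symmetric potentials~\cite{SK,Fodor,GGSZ}. It thus remains
exact at every amplitude, although the profile is no longer a
hyperbolic secant. In $d=2$ and $3$ the suppression is strictly weaker.
By Eq.~\eqref{sigma}, the exponent is close to the one-dimensional
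value whenever $\kappa\xi_*\gg1$.

The prefactor has a different origin. At small amplitudes all orders of
the expansion become comparable near the pole of the profile, and they
combine into the Stokes constant. Here the corrections near $\rho_*$
are $O(\eps^2|\ln\eps|)$, much less than the distance $O(\eps)$ from
the field to the branch point. Accordingly, the effective-mass terms of
Ref.~\cite{Zhang}, which are essential for strongly nonlinear
potentials, enter only the error in Eq.~\eqref{cfinal}.

Reference~\cite{EFT} proposed the form
$\Gamma\sim\varsigma_1\e^{-\varsigma_2/\eta}$ with constant
$\varsigma_i$. There $\eta^2=|d\ln\Omega/d\ln I|$ is evaluated at the
center, and $\Omega(I)$ is the frequency of homogeneous oscillations
with action $I$. In our model $\Omega^2\approx1-\eps^2g$ and
$I\approx A^2/2$. To leading order, with $s_0=s(0)$,
\[
  \eta^2=\eps^2\Big[\frac12-\frac{1}{s_0(s_0+1)}\Big]\;,\qquad
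  \varsigma_2=\frac{2\sqrt8\,\sigma\eta}{\eps}<\frac{2\pi}{\kappa}\;.
\]
So the proposed scaling is correct at fixed amplitude, away from the
dips. The exponent is linear in the oscillon size, not quadratic as the
Discussion of Ref.~\cite{EFT} suggests. But $\varsigma_2$ is not a
constant. It tends to zero at large amplitudes, so $\eta$ alone does
not fix the rate.

\section{Discussion}
\label{sec:disc}

We have shown that the leading-order EFT profile of a monodromy
oscillon determines its nonperturbative emission. One continues the
solution of Eq.~\eqref{profile} to the nearest points where $A=-i$.
Their positions and the slopes at them give the exponent, the
prefactor, and the dips.

The result has three limitations. First, $\kappa$ is fixed as
$\eps\to0$, so the exponentially large amplitudes of Ref.~\cite{Olle}
are not covered. Second, the error bound decreases slowly with $\eps$,
and we have not compared the formula with simulations. Third, the
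Theorem gives the emission rate, not the lifetime. It neither assumes
nor proves stability of the oscillon over exponentially long times.

If a stable oscillon drifts adiabatically in $\kappa$, the rate
suggests an estimate of its lifetime. Near a dip $\Gamma$ is a parabola
in $\kappa$ with minimum $\Gamma_5$, as in the fits of
Ref.~\cite{Olle}. The time to cross the dip is then proportional to
$(\Gamma_5\,\partial_\kappa^2\Gamma_3)^{-1/2}$, or
$\exp[(\sqrt8+\sqrt{24})\,\sigma/\eps]$ up to powers of $\eps$. This is
exponentially longer than the typical $\Gamma_3^{-1}$. The estimate is
heuristic, and proving it remains an open problem.

\appendix

\section{The ground state}
\label{app:ground}

We use the following result~\cite{BL}. Let $h$ be smooth and odd, with
$h'(0)<0$, subcritical growth, and a primitive that is positive
somewhere. Then in $d\ge2$ the equation $-\Delta A=h(A)$ has a
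positive, radial, decreasing, exponentially decaying solution. It
minimizes $\int(\nabla A)^2$ at a fixed integral of the primitive. The
function $h=(g-\kappa^2)A$ meets these conditions. Since there is one
constraint, $L$ has at most one negative eigenvalue. In $d=1$ the
solution is given by Eq.~\eqref{first}, and the same bound holds
because the zero mode $A'$ has one node.

We now show that $L$ has no radial zero mode, by the argument of
Ref.~\cite{CGNT}. Let a dot denote $d/d\ln A$. For real $A>0$,
\[
  \dot g=\frac{2(s-1)(s+2)}{s(s+1)}>0\;,\qquad
  \ddot g=\frac{4(s-1)(2s+1)}{s^3(s+1)}>0\;.
\]
The function $g$ is concave in $s$, with slope $3/2$ at $s=1$. Hence
\[
  g\le\frac32(s-1)<\frac{s(s-1)(s+2)^2}{(s+1)(2s+1)}
  =\frac{\dot g^2}{\ddot g}\;,
\]
where the strict inequality is equivalent to $(s-1)(2s^2+4s+3)>0$. It
follows that $(g-\kappa^2)/\dot g$ strictly increases with $A$.

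A radial zero mode $v$ would be orthogonal to $LA=-\dot gA$ and to
$L(\rho A')=2(g-\kappa^2)A$. Since $(A,LA)<0$, it would be the second
radial eigenfunction and would change sign exactly once. We can choose
a constant $\mu$ so that $(g-\kappa^2-\mu\dot g)A$ changes sign only at
the same point. This function cannot be orthogonal to $v$, a
contradiction.

\section{Proof of Lemma~\ref{lem:linear}}
\label{app:linear}

The weight $1/|s|$ has only inverse square-root singularities. Its
integrals over horizontal and vertical segments of bounded length in
$\rho$ are therefore uniformly bounded. Note also that
$b_j\ge\sigma/(2\eps)$.

\paragraph{(i) The first harmonic.}
Let $\eps^{-2}|sR_1|_j=1$. By Appendix~\ref{app:ground}, the regular
and decaying solutions of $Lv=0$ are independent. On the real axis
their Green function gives
$|u_1|+|\partial_\rho u_1|\le C\e^{-\kappa|\xi|/2}$. We continue $u_1$
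along radii into the disc $|\rho|\le\sigma/4$, using the Volterra
equation for the regular solution. We then continue it along vertical
segments that start on the real axis or on the boundary of this disc.
On them the coefficients of the equation are $O(1/|s|)$ and the source
is $O(\e^{-\kappa|\xi|/2}/|s|)$. Gronwall's inequality gives the bound.

\paragraph{(ii) Resonant harmonics.}
Let $|sR_n|_j=1$, $k=k_n$, and $b=b_j$. Equation~\eqref{Rhat} follows
directly from Eq.~\eqref{Hankel}. At $\Re r\ge0$ and $|r|\ge1$ we have
$|H^\pm|\le C|r|^{(1-d)/2}\e^{\mp k\Im r}$. Therefore, at $|r|\ge b$ in
the strip,
\[
  |\hat R_n(k)\,G_n|\le C\eps^{-(d+1)/2}\e^{-kb}\cdot
  \eps^{(d+1)/2}\,\e^{kb}\,\e^{-\eps^2(\Re r)^2}\;.
\]
So $\tilde R=R_n-\hat R_n(k)G_n$ obeys the same bound there as $R_n$,
up to a constant. The solution that decays at $\Re r\to+\infty$ is
\[
  u_n(r)=\mbox{const}\int_r^{r+\infty}\!r'^{\,d-1}
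  \big[H^+(r)H^-(r')-H^-(r)H^+(r')\big]\,\tilde R(r')\,dr'\;.
\]
Along a horizontal line the exponentials cancel, and the kernel is
$O(|r'/r|^{(d-1)/2})$. Hence
$|u_n|\le C\eps^{-1}\e^{-\kappa\eps\Re r/2}$ at $\Re r\ge0$,
$|r|\ge b$.

Near the origin $u_n$ is an even holomorphic function plus a multiple
of the second homogeneous solution. By Green's identity with $B_k$,
this multiple is proportional to
$\int d^d\boldsymbol x\,B_k\tilde R=0$. Thus $u_n$ is even and
holomorphic in the whole strip. The maximum principle extends the bound
to the disc $|r|\le b$.

\paragraph{(iii) High harmonics.}
On antiperiodic functions on $\mathcal C_\beta$,
\[
  (M+z)^{-1}R(\theta)=\int_\theta^{\theta+\pi}
  \frac{\sin[\lambda(\theta'-\theta-\pi/2)]}
  {2\omega^2\lambda\cos(\pi\lambda/2)}\;R(\theta')\,d\theta'\;,\qquad
  \lambda^2=\frac{1+z}{\omega^2}\;.
\]
The poles lie at $z=n^2\omega^2-1$ with odd $n$. For even $R$ their
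residues are proportional to $R_n\cos n\theta$. So for $R=R_>$ this
expression is holomorphic in $|z|\le(n_0+1)^2$. On the boundary of this
disc the kernel is bounded uniformly in $\beta$ and $\eps$. Its Taylor
coefficients then obey
\[
  \sup_{\mathcal C_\beta}|M^{-m}R_>|\le
  C\,(n_0+1)^{-2m}\sup_{\mathcal C_\beta}|R_>|\;,
\]
where $C$ depends only on $n_0$ and $\gamma$.

For a holomorphic function that is even in $r$,
$|\Delta R(r)|\le C_0a^{-2}\sup_{|r'-r|\le a}|R|$ with an absolute
constant $C_0$. At $|r|\ge a/4$ this is Cauchy's estimate. At smaller
$r$ one also uses $R'(r)/r=\int_0^1R''(xr)\,dx$. We fix $n_0$ by the
condition $C_0\le\e^{-2}a^2(n_0+1)^2$. Then for $m\le N$ both
$M^{-m}\Delta^mR_>$ and $M^{-m-1}\Delta^mR_>$ have norms at most
$C\e^{-2m}|R_>|_j$ on $D_{j+1}$. This proves the two bounds. The
equation for $u_>$ follows because the sum telescopes.

\section{Radiation from a periodic source}
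\label{app:free}

The transform $\hat G_n$ is a Gaussian of width $\eps$ averaged over
the sphere of radius $k_n$. Therefore
\begin{equation}\label{Ghat}
  |\hat G_n(k)|+\eps|\partial_k\hat G_n(k)|
  \le C\e^{-(k-k_n)^2/(8\eps^2)}\;.
\end{equation}
Momenta with $|k-k_n|>1$ contribute $O(\e^{-\mathrm{const}/\eps^2})$,
so the two harmonics can be treated separately. Let
$\omega_k=\sqrt{1+k^2}$ and $\nu=\omega_k-n\omega$. The solution of
Eq.~\eqref{chi0} is a sum of terms
\begin{equation}\label{chihat}
  \hat\chi_0(t,k)=c_n\hat G_n(k)\,
  \frac{\cos n\omega t-\cos\omega_kt}{\nu\,(\omega_k+n\omega)}\;.
\end{equation}
The energy of each term is
\[
  \frac{c_n^2}{2}\int\frac{d^d\boldsymbol k}{(2\pi)^d}\;\hat G_n^2\,
  \left[\Big|\frac{\sin(\nu t/2)}{\nu}\Big|+O(1)\right]^2 .
\]
We pass to the variable $\nu$, replace the smooth factors by their
values at $\nu=0$, and use $\int d\nu\,\nu^{-2}\sin^2(\nu t/2)=\pi t/2$.
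By Eq.~\eqref{Ghat} these factors are bounded and have Lipschitz
constant $O(1/\eps)$. The error is thus $O(c_n^2|\ln\eps|/\eps)$ for
$t\le\eps^{-3}$. This gives Eq.~\eqref{P}.

To obtain Eq.~\eqref{pointwise}, write
$B_k(r)=\sum_\pm\e^{\pm ikr}h_\pm(kr)$, where
$|h_\pm(x)|+|xh_\pm'(x)|\le C(1+x)^{(1-d)/2}$. Expand
$kr=k_nr+\nu r/v+O(\nu^2r)$, where $v=k_n/(n\omega)$. Since $\eps^2r$
is bounded at $r\le r_0$, the last term can be absorbed into the
amplitude. Then $\chi_0$ and its first derivatives equal
$c_n(1+r)^{(1-d)/2}$ times bounded combinations of the integrals
\[
  \int d\nu\;\psi(\nu)\,\frac{\e^{i\nu t_1}-\e^{i\nu t_2}}{\nu}
  \quad\mbox{and}\quad\int d\nu\;\psi(\nu)\,\e^{i\nu t_1}\;,\qquad
  |\psi|+\eps|\psi'|\le C\e^{-\nu^2/(C\eps^2)}\;,
\]
with real $t_1$ and $t_2$. The second integral is clearly bounded. In
the first, replace $\psi$ by $\psi(0)$ at $|\nu|<\eps$ and by zero
elsewhere. This changes it by $O(1)$. What remains is a difference of
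two Dirichlet integrals, which is bounded uniformly in $t_1$ and $t_2$.

\end{document}
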